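\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\QF{{\rm QF}}
\def\mfn{{\mathfrak n}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}

\begin{document}
\title[Monomialization of defectless extensions]{Local monomialization of defectless extensions of valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\omega$ be a valuation of a finite extension $L$ of a field $K$, with restriction $\nu$ to $K$. We prove that if the extension is defectless and $\nu$ admits embedded local uniformization, then essentially finitely generated extensions of excellent local rings dominated by $\omega$ become monomial after birational extensions. The monomial form recovers the extensions of value groups and residue fields, and a form with this property exists only in the defectless case. There is no restriction on rank, characteristic or separability. In particular, Cutkosky's question on weak local monomialization has a positive answer for defectless extensions in dimension three, in positive and in mixed characteristic. We also characterize defectless extensions by a finite generation property of the valuation ring of $\omega$.
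\end{abstract}

\maketitle

\section{Introduction}\label{SecInt}

Let $K\rightarrow L$ be a finite extension of fields, let $\omega$ be a valuation of $L$ and let $\nu$ be its restriction to $K$. We write $V_\nu$, $m_\nu$, $\kappa_\nu$ and $\Gamma_\nu$ for the valuation ring, its maximal ideal, the residue field and the value group of $\nu$, and similarly for $\omega$. The ramification index, residue degree and defect are
$$
e=[\Gamma_\omega:\Gamma_\nu],\qquad f=[\kappa_\omega:\kappa_\nu],\qquad d(\omega|\nu)=\frac{[L^h:K^h]}{ef},
$$
where $K^h\subset L^h$ are henselizations. The extension is {\it defectless} if $d(\omega|\nu)=1$. This is automatic when $\kappa_\nu$ has characteristic zero.

Knaf asked whether $V_\omega$ is essentially finitely generated over $V_\nu$ exactly when the extension is defectless and its initial index equals $e$. Cutkosky \cite{Efg} proved this for function fields of characteristic zero, as an application of local monomialization. Datta \cite{D} then proved it in general by a different method. In positive characteristic, the monomialization theorem on which the first proof rests has been available only in dimension two. That theorem is the subject of this paper.

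Suppose that $R$ and $S$ are regular local rings of the same dimension $n$ and that $S$ dominates $R$. The extension $R\rightarrow S$ is {\it monomial} if there are regular parameters $x_1,\ldots,x_n$ of $R$ and $y_1,\ldots,y_n$ of $S$, units $\delta_i\in S$ and a matrix $C=(c_{ij})$ over $\NN$ with ${\rm Det}(C)\ne0$ such that
\begin{equation}\label{eqMon}
x_i=\delta_i\prod_{j=1}^n y_j^{c_{ij}}\mbox{ for }1\le i\le n.
\end{equation}
Let $R^*\rightarrow S^*$ be an extension of local rings of $K$ and $L$ which are dominated by $\omega$. A {\it weak local monomialization} consists of birational extensions $R^*\rightarrow R$ and $S^*\rightarrow S$ along $\omega$ such that $R\rightarrow S$ is monomial. It is a {\it local monomialization} if both birational extensions are products of monoidal transforms.

\begin{Question}[Cutkosky, {\cite[Question 1.3]{Cex}}]\label{Q}
Does an extension of excellent local rings dominated by a valuation have a local monomialization, or at least a weak local monomialization?
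\end{Question}

Local monomialization holds in function fields of characteristic zero \cite{Ast}, \cite{Tr}. In positive characteristic even the weak form fails, in every dimension $n\ge2$, for certain extensions with defect \cite{Cex}. So it is the defectless case of the question which remains. It has a positive answer in dimension two, by Cutkosky and Piltant \cite{CP} for surfaces over algebraically closed fields and by Cutkosky \cite{Ramif} for excellent local rings. These proofs follow the sequences of quadratic transforms along the valuation, which in dimension two contain all of the relevant regular local rings. Nothing similar is true in higher dimension.

We prove weak local monomialization of defectless extensions in dimension three, in every characteristic.

\begin{Theorem}\label{TheoremA}
Let $R^*$ be an excellent regular local ring of $K$ which is dominated by $\nu$. Let $S^*$ be a local ring of $L$ which is dominated by $\omega$ and is essentially of finite type over $R^*$. Assume that $\dim R^*\le3$, or that $R^*$ contains $\QQ$. If $d(\omega|\nu)=1$, then there are a sequence of monoidal transforms $R^*\rightarrow R$ along $\nu$ and a birational extension $S^*\rightarrow S$ along $\omega$ such that $R\rightarrow S$ is monomial.
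\end{Theorem}

The dimension enters only through resolution of singularities. We will say that $\nu$ {\it admits embedded local uniformization} over $R^*$ if for every finite set $Z\subset K^\times$ there is a birational extension $R^*\rightarrow R$ along $\nu$ such that $R$ is regular and each element of $Z$ is a unit times a Laurent monomial in one regular system of parameters of $R$. Our main theorem holds in all dimensions. It assumes nothing about uniformization of $\omega$.

\begin{Theorem}\label{TheoremB}
Let $R^*$ be an excellent local ring of $K$ which is dominated by $\nu$, and assume that $\nu$ admits embedded local uniformization over $R^*$. Let $S^*$ be a local ring of $L$ which is dominated by $\omega$ and is essentially of finite type over $R^*$. Then the following are equivalent.
\begin{enumerate}
\item[a)] $d(\omega|\nu)=1$.
\item[b)] For every finite set $W\subset L^\times$ there is a weak local monomialization $R\rightarrow S$ of $R^*\rightarrow S^*$ of the form
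\begin{equation}\label{eqForm}
x_i=\delta_iy_1^{c_{i1}}\cdots y_r^{c_{ir}}\mbox{ for }1\le i\le r,\qquad x_i=y_i\mbox{ for }r<i\le n,
\end{equation}
with the following properties.
\begin{enumerate}
\item[1)] The values $\omega(y_1),\ldots,\omega(y_r)$ are rationally independent, and the $r\times r$ matrix $C=(c_{ij})$ satisfies $\ZZ^r/\ZZ^rC\cong\Gamma_\omega/\Gamma_\nu$.
\item[2)] A basis of $S/m_S$ over $R/m_R$ is a basis of $\kappa_\omega$ over $\kappa_\nu$.
\item[3)] Each element of $W$ is a unit of $S$ times a Laurent monomial in $y_1,\ldots,y_r$.
\item[4)] $S$ lies over a normal local ring of $K$.
\end{enumerate}
\item[c)] There is a weak local monomialization $R\rightarrow S$ of $R^*\rightarrow S^*$ with
$$
|{\rm Det}(C)|\,[S/m_S:R/m_R]=ef.
$$
\end{enumerate}
\end{Theorem}

Properties 1) and 2) extend to defectless extensions the description of ramification obtained in characteristic zero in \cite{CP}. Property 4) is the weak simultaneous resolution conjectured by Abhyankar \cite{Ab}; in characteristic zero it is \cite[Theorem 4.2]{CP}. Property 3) says that embedded local uniformization ascends in defectless extensions. The closest earlier results of that kind are those of Cutkosky and Mourtada \cite{CM} and San Saturnino \cite{SS}. They reduce multiplicities along a defectless projection, and do not give a monomial form for the projection. Theorem \ref{TheoremD} below extends the monomialization to a class of transcendental extensions.

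For tamely ramified extensions, a weak monomial form is a consequence of embedded resolution and Abhyankar's lemma. In characteristic zero there are also global results of Illusie and Temkin \cite{IT} and of Abramovich, Temkin and W{\l}odarczyk \cite{ATW}. The new cases are those with wild ramification, an inseparable extension of residue fields, or an inseparable extension $L/K$.

The same method determines what remains of finite generation when Knaf's condition on the initial index is dropped. No uniformization is assumed here.

\begin{Theorem}\label{TheoremC}
Let $K\rightarrow L$ be any finite extension of valued fields. Then $d(\omega|\nu)=1$ if and only if there is a finitely generated subgroup $G$ of $L^\times$ such that $V_\omega$ is a localization of the $V_\nu$-algebra generated by $K^\times G\cap V_\omega$.
\end{Theorem}

The proof of Theorem \ref{TheoremB} has no induction on dimension, rank or multiplicity. It is classical that a defectless extension of henselian fields has a basis in which values are computed term by term (see \cite{BCK}). We monomialize the finitely many structure constants of such a basis. The monomial multiples of the basis whose values lie in a suitable free semigroup then span a ring. We show that this ring is regular at the center of $\omega$ by counting generators, and descend it from $L^h$ to $L$. The free semigroups come from Zariski's Perron transforms \cite{Z}. The idea of proving finite generation in the henselization and then descending is Datta's \cite{D}.

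Two limitations should be stated. We do not prove that $S^*\rightarrow S$ is a product of monoidal transforms, so the stronger form of Question \ref{Q} is not settled here. Also, in dimension at least four and positive residue characteristic, the uniformization hypothesis of Theorem \ref{TheoremB} is not known to hold in general.

\section{Preliminaries and Notation}\label{SecPrem}

The symbol $\NN$ stands for the non-negative integers, $m_R$ for the maximal ideal of a local ring $R$, and $\QF(A)$ for the quotient field of a domain $A$. A {\it local ring of} $K$ is a local domain with quotient field $K$. For a subring $A$ of $V_\nu$, we let $A_\nu$ be the localization of $A$ at $A\cap m_\nu$.

Suppose that $R$ is a local ring of $K$ which is dominated by $\nu$. A {\it birational extension along} $\nu$ is a ring $R[g_1,\ldots,g_m]_\nu$ with $g_i\in V_\nu$. If $R$ is regular, a {\it monoidal transform along} $\nu$ is a ring $R[P/x]_\nu$, where $R/P$ is regular and $x\ne0$ is an element of least value in $P$. A local ring of $L$ {\it lies over} $R$ if it is the localization at a maximal ideal of the integral closure of $R$ in $L$.

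We use standard properties of henselization, for which we refer to \cite{End} and \cite{Ray}. The valuations of $K^h$ and $L^h=LK^h$ are again written $\nu$ and $\omega$. Their valuation rings are the henselizations $V_\nu^h$ and $V_\omega^h$, and value groups and residue fields are unchanged. The ring $V_\omega^h$ is the integral closure of $V_\nu^h$ in $L^h$. The algebra $L\otimes_KK^h$ is the product of the henselizations of $L$ for the different extensions of $\nu$.

If $R$ is a normal local ring of $K$ dominated by $\nu$, then its henselization $R^h$ is a normal domain which is algebraic over $R$. Hence the natural local homomorphism $R^h\rightarrow V_\nu^h$ is injective, and we regard it as an inclusion.

\begin{Lemma}\label{LemmaH}
Let $u$ be a unit of $V_\nu^h$. There is a finite set $Z(u)$ of nonzero elements of $V_\nu$ such that $u$ is a unit of $R^h$ for every normal local ring $R$ of $K$ which is dominated by $\nu$ and contains $Z(u)$.
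\end{Lemma}

\begin{proof}
The element $u$ comes from a standard \'etale neighborhood of $V_\nu$ with trivial residue extension. Thus $u=g(\alpha)/h(\alpha)$, where $F,g,h\in V_\nu[T]$, the polynomial $F$ is monic, $F(0)\in m_\nu$, the elements $F'(0)$ and $h(0)$ are units, and $\alpha$ is the unique root of $F$ in the maximal ideal of $V_\nu^h$. Let $Z(u)$ be the set of nonzero coefficients of $F$, $g$ and $h$. If $R$ contains $Z(u)$, then $F$ has a root in $m_{R^h}$, which must be $\alpha$. So $u\in R^h$, and it is a unit because $V_\nu^h$ dominates $R^h$.
\end{proof}

The following form of embedded resolution is needed only for Theorem \ref{TheoremA}. It follows from the embedded resolution of two dimensional excellent schemes by Cossart, Jannsen and Saito \cite{CJS} in the first case, and from Hironaka's theorem \cite{H} (see also \cite{T}) in the second.

\begin{Theorem}\label{TheoremRes}
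Let $R$ be an excellent regular local ring of $K$ which is dominated by $\nu$. Assume that $\dim R\le3$, or that $R$ contains $\QQ$. If $0\ne g\in R$, then there is a sequence of monoidal transforms $R\rightarrow R_1$ along $\nu$ such that $g$ is a unit times a monomial in regular parameters of $R_1$.
\end{Theorem}

Combining this with resolution of excellent threefolds by Cossart and Piltant \cite{CoP}, we see that the hypothesis of Theorem \ref{TheoremB} holds whenever $\dim R^*\le3$, whether or not $R^*$ is regular.

\section{Perron Transforms}\label{SecPer}

The results of this section are well known, and go back to Zariski \cite{Z}. We include a short proof which is independent of rank.

Let $\alpha=(\alpha_1,\ldots,\alpha_s)$ be a list of positive elements of an ordered abelian group. A {\it step} chooses $i\ne j$ with $\alpha_i\le\alpha_j$ and replaces $\alpha_j$ by $\alpha_j-\alpha_i$, deleting this entry if it is zero. A vector $c\in\ZZ^s$ is transformed by replacing $c_i$ by $c_i+c_j$, and deleting $c_j$ if $\alpha_j$ was deleted. The sum $\sum c_l\alpha_l$ does not change. We say that $c$ has {\it constant sign} if its entries are all $\ge0$ or all $\le0$. This property is preserved by steps.

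\begin{Lemma}\label{LemmaSteps}
Given $\alpha$ and finitely many vectors in $\ZZ^s$, there is a finite sequence of steps after which the entries of $\alpha$ are rationally independent and each of the vectors has constant sign.
\end{Lemma}

\begin{proof}
Suppose that $c$ has entries of both signs. Perform the step on two positions at which $c$ attains its maximum and its minimum. Either the list becomes shorter, or one of these two entries is replaced by an integer strictly between them. So the triple
$$
(s,\ \max c-\min c,\ \mbox{number of entries equal to $\max c$ or $\min c$})
$$
decreases lexicographically. Thus $c$ has constant sign after finitely many steps.

Apply this to a nonzero vector $c$ with $\sum c_l\alpha_l=0$. At the end $c=0$, since the $\alpha_l$ are positive. A step without a deletion acts invertibly on vectors, so the list has become shorter. Repeating, we reach a rationally independent list. Further steps preserve independence, and we treat the given vectors one at a time.
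\end{proof}

\begin{Corollary}\label{CorCone}
Let $\Lambda$ be a finitely generated ordered abelian group, and let $E$ be a finite set of non-negative elements of $\Lambda$. Then $\Lambda$ has a basis $\lambda_1,\ldots,\lambda_r$ of positive elements such that $E\subset\NN\lambda_1+\cdots+\NN\lambda_r$.
\end{Corollary}

\begin{proof}
Apply Lemma \ref{LemmaSteps} to a basis of positive elements and to the coordinate vectors of the elements of $E$.
\end{proof}

Let $Z$ be a finite subset of $K^\times$, and let $R$ be a regular local ring of $K$ dominated by $\nu$. We say that $R$ is {\it prepared for} $Z$, with parameters $(x_1,\ldots,x_r;x_{r+1},\ldots,x_n)$, if the following conditions hold.
\begin{enumerate}
\item[1)] $x_1,\ldots,x_n$ are regular parameters of $R$, and $\nu(x_1),\ldots,\nu(x_r)$ are rationally independent.
\item[2)] Each element of $Z$ is a unit times a Laurent monomial in $x_1,\ldots,x_r$.
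\item[3)] $Z\cap V_\nu\subset R$.
\end{enumerate}

\begin{Proposition}\label{PropPrep}
Suppose that $R$ is a regular local ring of $K$ dominated by $\nu$, and that each element of $Z$ is a unit times a Laurent monomial in one regular system of parameters of $R$. Then there is a sequence of monoidal transforms $R\rightarrow R_1$ along $\nu$ such that $R_1$ is prepared for $Z$.
\end{Proposition}

\begin{proof}
Suppose that $x_1,\ldots,x_s$ are part of a regular system of parameters and $\nu(x_i)\le\nu(x_j)$. Consider the monoidal transform $R'=R[x_j/x_i]_\nu$. The quotient of $R'$ by the $x_l$ with $l\ne j$ is a localization of a polynomial ring in $x_j/x_i$ over $R/(x_1,\ldots,x_s)$. So these $x_l$, together with $x_j/x_i$ if it is not a unit, are part of a regular system of parameters of $R'$. The effect on their values, and on the exponents of Laurent monomials, is exactly a step.

Now apply Lemma \ref{LemmaSteps} to the exponent vectors of the elements of $Z$. Condition 3) holds because a Laurent monomial of non-negative value whose exponents have constant sign is a monomial.
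\end{proof}

\section{Valuation bases}\label{SecBas}

Nonzero elements $b_1,\ldots,b_m$ of $L^h$ are {\it valuation independent} if
$$
\omega\Big(\sum c_ib_i\Big)=\min_i\omega(c_ib_i)\mbox{ for all }c_1,\ldots,c_m\in K^h.
$$
In that case $m\le ef$. Indeed, the members whose values lie in one coset of $\Gamma_\nu$ can be scaled to have the same value, and their quotients by one of them then have residues which are linearly independent over $\kappa_\nu$.

Fix representatives $\gamma_1=0,\gamma_2,\ldots,\gamma_e$ of $\Gamma_\omega/\Gamma_\nu$, and elements $h_1=1,h_2,\ldots,h_e$ of $L$ with $\omega(h_k)=\gamma_k$. Fix $z_1=1,z_2,\ldots,z_f\in V_\omega$ whose residues are a basis of $\kappa_\omega$ over $\kappa_\nu$. The $ef$ elements $h_kz_j$ are valuation independent, as in the usual proof of the fundamental inequality.

Assume for the rest of this section that $d(\omega|\nu)=1$. Then the $h_kz_j$ are a basis of $L^h$ over $K^h$. Every nonzero $g\in L^h$ has a unique expansion
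\begin{equation}\label{eqExp}
g=\sum_{k,j}c_{kj}(g)h_kz_j,\mbox{ and }\ \omega(g)=\min_{k,j}\{\nu(c_{kj}(g))+\gamma_k\}.
\end{equation}

Let $W$ be a finite subset of $L^\times$ which generates $L$ over $K$. Let $W'$ be the union of $W$ with the set of all products $(h_kz_j)(h_{k'}z_{j'})$. Write each nonzero coefficient $c=c_{kj}(g)$ with $g\in W'$ as $c=a_cu_c$, where $a_c\in K$ and $u_c$ is a unit of $V_\nu^h$. Define the finite set
\begin{equation}\label{eqZ}
Z_W=\bigcup_c\big(\{a_c\}\cup Z(u_c)\big)\subset K^\times.
\end{equation}
Lemma \ref{LemmaH} gives the following.

\begin{Lemma}\label{LemmaCoef}
Suppose that $R$ is prepared for $Z_W$, with parameters $(x_1,\ldots,x_r;x_{r+1},\ldots,x_n)$. Then each nonzero $c_{kj}(g)$ with $g\in W'$ is a unit of $R^h$ times a Laurent monomial in $x_1,\ldots,x_r$.
\end{Lemma}

\section{Monomial extensions}\label{SecMon}

The following proposition is the main step. The set $Z_W$ does not depend on $R$, so the monomial form which it gives is stable: it exists above every prepared ring.

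\begin{Proposition}\label{PropMain}
Assume that $d(\omega|\nu)=1$, and let $W$ be a finite subset of $L^\times$ which generates $L$ over $K$. Let $R$ be an excellent regular local ring of $K$ which is prepared for $Z_W$, with parameters $(x_1,\ldots,x_r;x_{r+1},\ldots,x_n)$.

Then there is a regular local ring $S$ of $L$, essentially of finite type over $R$ and dominated by $\omega$, such that $R\rightarrow S$ has the form (\ref{eqForm}) and has properties 1)--4) of Theorem \ref{TheoremB}. Further, $W\cap V_\omega\subset S$.
\end{Proposition}

\begin{proof}
We write $x^a=x_1^{a_1}\cdots x_r^{a_r}$ for $a\in\ZZ^r$, and $\kappa=R/m_R=R^h/m_RR^h$.

\smallskip
\noindent{\it Step 1. A lattice of monomials.}
Let
$$
\Lambda_0=\ZZ\nu(x_1)\oplus\cdots\oplus\ZZ\nu(x_r),\qquad \Lambda=\bigcup_{k=1}^e(\gamma_k+\Lambda_0).
$$
By (\ref{eqExp}) and Lemma \ref{LemmaCoef}, $\omega(g)\in\Lambda$ for all $g\in W'$. In particular $\gamma_k+\gamma_{k'}\in\Lambda$. Thus $\Lambda/\Lambda_0$ is a finite subset of $\Gamma_\omega/\Lambda_0$ which is closed under addition. So $\Lambda$ is a group, which is free of rank $r$, and
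\begin{equation}\label{eqLat}
\Lambda/\Lambda_0\cong\Gamma_\omega/\Gamma_\nu.
\end{equation}
Each $\lambda\in\Lambda$ is uniquely of the form $\gamma_k+\nu(x^a)$. Put $t_\lambda=x^ah_k\in L$. Then $\omega(t_\lambda)=\lambda$, and
\begin{equation}\label{eqShift}
t_{\lambda+\mu}=t_\lambda t_\mu\mbox{ and }t_\mu\in K\mbox{ whenever }\mu\in\Lambda_0.
\end{equation}

Let $E$ be the finite subset of $\Lambda$ consisting of
\begin{itemize}
\item the values $\nu(x_1),\ldots,\nu(x_r)$;
\item the values $\omega(g)$ for $g\in W\cap V_\omega$;
\item the differences $\nu(c_{kj}(g))+\gamma_k-\omega(g)$ for $g\in W'$ and $c_{kj}(g)\ne0$.
\end{itemize}
All of these are non-negative, by (\ref{eqExp}). Corollary \ref{CorCone} gives a basis $\lambda_1,\ldots,\lambda_r$ of $\Lambda$ consisting of positive elements such that
$$
E\subset Q:=\NN\lambda_1+\cdots+\NN\lambda_r.
$$
Put $y_i=t_{\lambda_i}$ and $w_i=t_{e\lambda_i}$ for $1\le i\le r$. Since $e\lambda_i\in\Lambda_0$, the $w_i$ are Laurent monomials in $x_1,\ldots,x_r$.

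\smallskip
\noindent{\it Step 2. The ring $B$.}
For $\lambda\in\Lambda$, define the $R^h$-submodule
$$
M_\lambda=\sum_{\mu\in\lambda+Q}\ \sum_{j=1}^fR^h\,t_\mu z_j
$$
of $L^h$. By Lemma \ref{LemmaCoef} and the choice of $Q$,
\begin{equation}\label{eqIn}
g\in M_{\omega(g)}\mbox{ for all }g\in W'.
\end{equation}
A product $(t_\lambda z_j)(t_\mu z_{j'})$ is a Laurent monomial $x^a$ times one of the products in $W'$. So it lies in $M_{\lambda+\mu}$, by (\ref{eqShift}) and (\ref{eqIn}). Hence
$$
M_\lambda M_\mu\subset M_{\lambda+\mu}\mbox{ for all }\lambda,\mu\in\Lambda.
$$
It follows that $B=M_0$ is a subring of $V_\omega^h$ containing $R^h[w]=R^h[w_1,\ldots,w_r]$, and that each $M_\lambda$ is a $B$-module.

By (\ref{eqShift}), $M_{\lambda+e\lambda_i}=w_iM_\lambda$. Also, $M_\lambda$ is generated over $R^h[w]$ by the elements $t_{\lambda+\mu}z_j$ where $\mu=\sum a_i\lambda_i$ with $0\le a_i<e$. In particular, $B$ is finite over $R^h[w]$, and each $M_\lambda$ is a finite $B$-module.

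Let
$$
M_\lambda^+=m_RM_\lambda+\sum_{i=1}^rM_{\lambda+\lambda_i}.
$$
Every element of $M_\lambda^+$ has value greater than $\lambda$. The quotient $M_\lambda/M_\lambda^+$ is spanned over $\kappa$ by the classes of $t_\lambda z_1,\ldots,t_\lambda z_f$. An $R^h$-linear combination of these elements in which some coefficient is a unit has value exactly $\lambda$. Therefore
\begin{equation}\label{eqPlus}
M_\lambda^+=\{g\in M_\lambda\mid\omega(g)>\lambda\}\mbox{ and }\dim_\kappa M_\lambda/M_\lambda^+=f.
\end{equation}
In particular, $\mfn=M_0^+$ is the center of $\omega$ on $B$. The domain $B/\mfn$ is finite dimensional over $\kappa$, so it is a field. The residues of $z_1,\ldots,z_f$ are a basis of it over $\kappa$.

\smallskip
\noindent{\it Step 3. $B_\mfn$ is regular.}
We claim that
\begin{equation}\label{eqGen}
\mbox{if $g\in M_\lambda$ and $\omega(g)=\lambda$, then $M_\lambda B_\mfn=gB_\mfn$.}
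\end{equation}
Let $\mu\in Q$. By (\ref{eqPlus}), multiplication by $g$ induces an injective $\kappa$-linear map
$$
M_\mu/M_\mu^+\rightarrow M_{\lambda+\mu}/M_{\lambda+\mu}^+.
$$
Both spaces have dimension $f$, so the map is surjective. Thus
$$
M_{\lambda+\mu}\subset gB+m_RM_\lambda+\sum_{i=1}^rM_{\lambda+\mu+\lambda_i}.
$$
If $r=0$, the last sum is empty. If $r>0$, start with $\mu=0$ and iterate, to obtain
$$
M_\lambda\subset gB+m_RM_\lambda+\sum_\mu M_{\lambda+\mu},
$$
where the sum is over $\mu=\sum a_i\lambda_i\in Q$ with $\sum a_i=re$. Each such $\mu$ has some $a_i\ge e$, and then $M_{\lambda+\mu}\subset w_iM_\lambda\subset\mfn M_\lambda$. In either case $M_\lambda=gB+\mfn M_\lambda$, and (\ref{eqGen}) follows from Nakayama's lemma.

Suppose that $g\in M_\lambda$ has value $\lambda=\sum a_i\lambda_i$, with $a_i\in\ZZ$. Let $a_i^+=\max\{a_i,0\}$ and $a_i^-=a_i^+-a_i$, and put $\lambda^+=\sum a_i^+\lambda_i$. The elements $g\prod y_i^{a_i^-}$ and $\prod y_i^{a_i^+}$ both lie in $M_{\lambda^+}$ and have value $\lambda^+$. By (\ref{eqGen}),
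\begin{equation}\label{eqUnit}
g=\delta\, y_1^{a_1}\cdots y_r^{a_r}\mbox{ with $\delta$ a unit of }B_\mfn.
\end{equation}
This applies to each $g\in W$, by (\ref{eqIn}). It also applies to $x_i=t_{\nu(x_i)}$ for $i\le r$. Writing $\nu(x_i)=\sum_jc_{ij}\lambda_j$, where $c_{ij}\in\NN$ since $\nu(x_i)\in Q$, we get
\begin{equation}\label{eqX}
x_i=\delta_iy_1^{c_{i1}}\cdots y_r^{c_{ir}}\mbox{ for }1\le i\le r.
\end{equation}

Now $\mfn=m_RB+\sum_iM_{\lambda_i}$. By (\ref{eqGen}) and (\ref{eqX}), the ideal $\mfn B_\mfn$ is generated by the $n$ elements
\begin{equation}\label{eqPar}
y_1,\ldots,y_r,x_{r+1},\ldots,x_n.
\end{equation}
The ring $R^h$ is regular of dimension $n$, so it is universally catenary. The domain $B$ is finitely generated and algebraic over $R^h$, the ideal $\mfn$ contracts to $m_{R^h}$, and $B/\mfn$ is finite over $\kappa$. The dimension formula \cite[Theorem 15.6]{Mat} gives $\dim B_\mfn=n$. Thus $B_\mfn$ is regular, with regular parameters (\ref{eqPar}).

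\smallskip
\noindent{\it Step 4. Descent to $L$.}
Let $F=\QF(R^h)=K\otimes_RR^h$. We have $B\subset LF$. For each $\lambda$, a power of $w_1\cdots w_r$ multiplies $M_\lambda$ into $B$. So $W\subset\QF(B)$ by (\ref{eqIn}), and $\QF(B)=LF$.

If a ring $A$ with quotient field $LF$ is integral over $R^h[w]$ and $A_\omega$ is normal, then $A_\omega=\overline A_\omega$, where $\overline A$ is the integral closure of $R^h[w]$ in $LF$. In particular, $B_\mfn=\overline A_\omega$.

Let $T$ be the integral closure of $R[w]$ in $L$, and put $S=T_\omega$. Since $R$ is excellent, $T$ is finite over $R[w]$, so $S$ is essentially of finite type over $R$. The ring $T\otimes_RR^h$ is normal, because $R^h$ is a direct limit of \'etale $R$-algebras. Let $S'$ be its localization at the preimage of the maximal ideal under $T\otimes_RR^h\rightarrow V_\omega^h$. Then $S'$ is a normal domain.

The kernel of $S'\rightarrow V_\omega^h$ meets $T$ in zero, so it comes from a prime of the Artin ring $L\otimes_KF$. It is therefore a minimal prime of $S'$, and so is zero. Thus $S'=A_\omega$, where $A$ is the subring of $LF$ generated by $T$ and $R^h$. By the preceding observation,
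$$
S'=\overline A_\omega=B_\mfn.
$$

So $B_\mfn$ is a localization of $S\otimes_RR^h$. Consequently $S\rightarrow B_\mfn$ is faithfully flat, $m_SB_\mfn=\mfn B_\mfn$, and the two rings have the same residue field. It follows that $S$ is regular of dimension $n$, and that $S=B_\mfn\cap L$. The elements (\ref{eqPar}) lie in $L$, so they are regular parameters of $S$. The units in (\ref{eqUnit}) and (\ref{eqX}) lie in $L$ when $g\in W$ or $g=x_i$, so they are units of $S$.

Setting $y_i=x_i$ for $i>r$, we have the form (\ref{eqForm}). Property 1) is (\ref{eqLat}), property 2) was shown at the end of Step 2, and property 3) is (\ref{eqUnit}). If $g\in W\cap V_\omega$, then $\omega(g)\in Q$, so $g\in S$. Finally, $S$ lies over the normal local ring $(T\cap K)_\nu$, which is property 4).
\end{proof}

The next proposition shows that no monomial form has smaller degree than the extension of henselizations.

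\begin{Proposition}\label{PropDeg}
Suppose that $R$ and $S$ are regular local rings of $K$ and $L$ dominated by $\omega$, that $S$ is essentially of finite type over $R$, and that $R\rightarrow S$ is monomial with $n\times n$ matrix $C$. Then
$$
d(\omega|\nu)\,ef\le|{\rm Det}(C)|\,[S/m_S:R/m_R].
$$
\end{Proposition}

\begin{proof}
Since $\dim S=\dim R$, the dimension formula shows that $S/m_S$ is finite over $R/m_R$. Choose $v_1,\ldots,v_m\in S$ whose residues are a basis. Let $D=|{\rm Det}(C)|$, and choose representatives $\rho_1=0,\rho_2,\ldots,\rho_D$ of $\ZZ^n/\ZZ^nC$.

For $\lambda=\rho_k+aC\in\ZZ^n$, put $t_\lambda=x^ay^{\rho_k}$, where now the monomials involve all $n$ parameters. By (\ref{eqMon}), $t_\lambda$ is a unit of $S$ times $y^\lambda$. Since $D\ZZ^n\subset\ZZ^nC$, there are Laurent monomials $w_1,\ldots,w_n$ in the $x_i$ such that $w_i$ is a unit times $y_i^D$. The ring $S$ dominates $R_1=R[w_1,\ldots,w_n]_\nu$.

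The ring $S/(w_1,\ldots,w_n)S$ has a filtration by monomial ideals whose successive quotients are copies of $S/m_S$, generated by the $y^\lambda$ with $\lambda\in\{0,\ldots,D-1\}^n$. So it is generated as an $R$-module by the corresponding elements $t_\lambda v_j$. In particular, $S$ is quasi-finite over $R_1$. By Zariski's main theorem \cite{Ray}, $S^h$ is finite over $R_1^h$. By Nakayama's lemma it is generated by the same elements.

Mapping to $L^h$, we obtain $S\subset\sum_{k,j}K^h\,y^{\rho_k}v_j$. The $K^h$-span of $S$ is then a domain of dimension at most $Dm$ over $K^h$. It is therefore a field, and is equal to $L^h$.
\end{proof}

\section{Monomialization when $d(\omega|\nu)=1$}\label{SecProof}

We can now prove the first two theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{TheoremB}]
Assume a), and let $W$ be given. Write $S^*=R^*[s_1,\ldots,s_m]_\omega$ with $0\ne s_i\in V_\omega$. Enlarge $W$ so that it contains the $s_i$; it then generates $L$ over $K$. By embedded local uniformization and Proposition \ref{PropPrep}, there is a birational extension $R^*\rightarrow R$ along $\nu$ such that $R$ is prepared for $Z_W$. The ring $R$ is excellent. Let $S$ be the ring given by Proposition \ref{PropMain}. It contains $R^*$ and the $s_i$, and is dominated by $\omega$. So it is a birational extension of $S^*$, and b) holds.

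In b) we have $|{\rm Det}(C)|=e$ and $[S/m_S:R/m_R]=f$, so b) implies c). By Proposition \ref{PropDeg}, c) implies a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremA}]
Choose $W$ as in the preceding proof. Write the elements of $Z_W$ as quotients of elements of $R^*$, and let $g$ be the product of all of the numerators and denominators. By Theorem \ref{TheoremRes}, $g$ becomes a unit times a monomial after a sequence of monoidal transforms along $\nu$. The same is then true of each factor of $g$, since regular local rings are factorial. By Proposition \ref{PropPrep}, further monoidal transforms give a ring $R$ which is prepared for $Z_W$. Now apply Proposition \ref{PropMain}.
\end{proof}

\begin{Corollary}\label{CorAsc}
Under the hypotheses of Theorem \ref{TheoremB}, suppose that $d(\omega|\nu)=1$. Then $\omega$ admits embedded local uniformization over $S^*$. The uniformizing rings can be chosen to be stable under every $K$-automorphism of $L$ which preserves $V_\omega$.
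\end{Corollary}

\begin{proof}
The first statement is property 3). By property 4), $S$ is the localization at the center of $\omega$ of the integral closure in $L$ of a subring of $K$. This gives the second statement.
\end{proof}

Since Proposition \ref{PropMain} applies to every prepared ring, it also gives monomial forms for transcendental extensions.

\begin{Theorem}\label{TheoremD}
Let $L$ be a finitely generated extension of $K$, and let $\omega$ be a valuation of $L$ with restriction $\nu$. Suppose that $L/K$ has a transcendence basis $\xi_1,\ldots,\xi_a,\eta_1,\ldots,\eta_b$ such that
\begin{enumerate}
\item[1)] the values $\omega(\xi_i)$ are rationally independent modulo $\Gamma_\nu$;
\item[2)] the $\eta_j$ are units whose residues are algebraically independent over $\kappa_\nu$;
\item[3)] $L$ is a defectless extension of $K'=K(\xi,\eta)$.
\end{enumerate}
Let $R^*$ and $S^*$ satisfy the hypotheses of Theorem \ref{TheoremB}. Then there are birational extensions $R^*\rightarrow R$ and $S^*\rightarrow S$ along $\omega$ such that $R$ and $S$ are regular, $S$ dominates $R$, and there are regular parameters of $R$ which are units times monomials in regular parameters of $S$, with an exponent matrix of rank $\dim R$.
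\end{Theorem}

\begin{proof}
We may assume that all $\omega(\xi_i)>0$. Choose a finite set $W\subset L^\times\cap V_\omega$ with $S^*=R^*[W]_\omega$, and let $Z_W\subset K'$ be the set (\ref{eqZ}) for the extension $K'\rightarrow L$. Write its elements as quotients of polynomials in $\xi,\eta$ over $K$. Let $R$ be a birational extension of $R^*$ which is prepared for the set of nonzero coefficients of these polynomials, with parameters $(x_1,\ldots,x_r;x_{r+1},\ldots,x_n)$.

The ring $R'=R[\xi,\eta]_\omega$ is regular, with regular parameters $x_1,\ldots,x_n,\xi_1,\ldots,\xi_a$. The values of $x_1,\ldots,x_r,\xi_1,\ldots,\xi_a$ are rationally independent. Each of our polynomials is a sum $\sum_lN_lP_l$, where the $N_l$ are distinct Laurent monomials in these $r+a$ elements and each $P_l$ is a nonzero polynomial in $\eta$ whose nonzero coefficients are units of $R$. By 2), the $P_l$ are units of $R'$.

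Apply the steps of Lemma \ref{LemmaSteps} to the exponent vectors of the quotients $N_l/N_{l'}$, performing the corresponding monoidal transforms. Each polynomial becomes its monomial of least value times a unit. Further steps give a ring $R''$ which is prepared for $Z_W$. No deletion occurs, because the values are independent. So the $r+a$ parameters are changed by a unimodular monomial substitution, while $x_{r+1},\ldots,x_n$ remain parameters. Apply Proposition \ref{PropMain} to $R''$, and compose the two monomial forms.
\end{proof}

\section{Essential finite generation}\label{SecEfg}

In this section $K\rightarrow L$ is an arbitrary finite extension of valued fields. For a subgroup $G$ of $L^\times$, let
$$
A_G=V_\nu[K^\times G\cap V_\omega].
$$
Theorem \ref{TheoremC} is the following statement.

\begin{Theorem}\label{TheoremC2}
We have $d(\omega|\nu)=1$ if and only if $V_\omega=(A_G)_\omega$ for some finitely generated group $G$.
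\end{Theorem}

\begin{proof}
Suppose that $d(\omega|\nu)=1$. Let $\omega=\omega_1,\ldots,\omega_l$ be the extensions of $\nu$ to $L$. They correspond to the maximal ideals of the integral closure of $V_\nu$ in $L$. So there is $s\in L$ with $\omega(s)=0$ and $\omega_i(s)>0$ for $i>1$. Let $G$ be generated by $s$, the elements $h_kz_j$ of Section \ref{SecBas}, and finitely many generators of $L$ over $K$. Then $A=A_G$ has quotient field $L$.

The map $A\otimes_{V_\nu}V_\nu^h\rightarrow V_\omega^h$ is surjective. Indeed, if $g\in V_\omega^h$, then each nonzero term of (\ref{eqExp}) is a unit of $V_\nu^h$ times an element of $K^\times G\cap V_\omega$. Let $A'$ be the localization of $A\otimes_{V_\nu}V_\nu^h$ at the preimage of the maximal ideal.

By flatness, $A\otimes_{V_\nu}V_\nu^h$ is a subring of $L\otimes_KK^h=\prod L_i^h$. So it is reduced, and its minimal primes are the kernels $\mathfrak p_i$ of the projections. Suppose that $\mathfrak p_iA'\ne A'$. Then $A'/\mathfrak p_iA'$ is a local subring of $L_i^h$ which dominates $V_\nu^h$. It is dominated by a valuation ring of $L_i^h$, and this can only be $V_{\omega_i}^h$. Since $s$ is a unit of $A'$, we must have $i=1$. Thus $A'$ is a domain, and $A'=V_\omega^h$. As $A_\omega\rightarrow A'$ is faithfully flat,
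$$
A_\omega=A'\cap L=V_\omega.
$$

Conversely, suppose that $V_\omega=(A_G)_\omega$ with $G$ finitely generated. We may enlarge $G$ so that $\omega(K^\times G)=\Gamma_\omega$. The subring of $V_\omega^h$ generated by $V_\nu^h$ and $A_G$ is integral over $V_\nu^h$, so it is a henselian local ring dominated by $\omega$. It contains $(A_G)_\omega=V_\omega$, so it is all of $V_\omega^h$. After multiplying by elements of $K^\times G$, we see that every $g\in L^h$ is a $V_\nu^h$-linear combination of elements of $K^\times G$ of value at least $\omega(g)$.

Choose $g_1,\ldots,g_e\in K^\times G$ whose values represent $\Gamma_\omega/\Gamma_\nu$. The kernel of $K^\times G/K^\times\rightarrow\Gamma_\omega/\Gamma_\nu$ is generated by the classes of finitely many units $u_1,\ldots,u_m\in K^\times G$ of $V_\omega$. Every element of $K^\times G$ then has the form $ag_ku^\alpha$ with $a\in K^\times$ and $\alpha\in\ZZ^m$. The ring $V_\nu^h[u_1^{\pm1},\ldots,u_m^{\pm1}]$ is a finite $V_\nu^h$-module. Multiplying its generators by the $g_k$, we obtain nonzero elements $b_1,\ldots,b_N$ of $L^h$ such that
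\begin{equation}\label{eqSpan}
\mbox{every $g\in L^h$ is a sum $\sum c_ib_i$ with $c_i\in K^h$ and all $\omega(c_ib_i)\ge\omega(g)$.}
\end{equation}

Take a family with property (\ref{eqSpan}) for which $N$ is minimal. We claim that it is valuation independent. If not, then after reordering there is an element
$$
g=b_1+\sum_{i\ge2}a_ib_i\mbox{ with }\omega(a_ib_i)\ge\omega(b_1)\mbox{ for all $i$, and }\omega(g)>\omega(b_1).
$$
Expand $g=\sum c_ib_i$ as in (\ref{eqSpan}). Then $\nu(c_1)>0$, and
$$
b_1=(1-c_1)^{-1}\sum_{i\ge2}(c_i-a_i)b_i,
$$
where each term has value at least $\omega(b_1)$. So $b_1$ can be omitted from the family, which is a contradiction. Hence $[L^h:K^h]=N\le ef$, and $d(\omega|\nu)=1$.
\end{proof}

This recovers the sufficiency of Knaf's conditions, proved in \cite{Efg} and \cite{D}. If the initial index equals $e$, then $(\Gamma_\omega)_{\ge0}$ is a finite union of translates of $(\Gamma_\nu)_{\ge0}$, by \cite[Proposition 3.3]{CN}. Assume that $\omega(K^\times G)=\Gamma_\omega$, and choose elements of $K^\times G$ having the translating values. Together with $u_1^{\pm1},\ldots,u_m^{\pm1}$, they generate $A_G$ as a $V_\nu$-algebra. So $V_\omega$ is essentially finitely generated over $V_\nu$ when, in addition, $d(\omega|\nu)=1$.

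\end{document}
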